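\documentclass{amsart}

\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cO{\mathcal O}

\begin{document}
\title[Extinction for stochastic fast diffusion]{A barrier proof of finite time extinction for stochastic fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We derive the extinction theorem of Barbu, Da Prato and R\"ockner from the mean energy identity, by comparing the energy with one deterministic curve. The same argument raises their bound on the survival probability to the power $2/(1-\alpha)$.}
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the fast diffusion equation with linear multiplicative noise
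\begin{equation}
\label{e1.1}
\left\{\begin{array}{l}
dX-\Delta\Psi(X)\,dt=\sum_{k=1}^\infty\mu_kXe_k\,d\beta_k\quad\text{in }(0,\infty)\times\cO,\\[2pt]
X=0\quad\text{on }(0,\infty)\times\partial\cO,\qquad X(0)=x,
\end{array}\right.
\end{equation}
in a bounded smooth domain $\cO\subset\R^d$, $d\le3$. Here
$\Psi(r)=\rho|r|^\alpha\operatorname{sign}r+\tilde\Psi(r)$, with $\rho>0$ and $0<\alpha<1$. The function $\tilde\Psi$ is continuous and nondecreasing, grows at most linearly, and is normalized by $\tilde\Psi(0)=0$. The $\beta_k$ are independent Brownian motions with respect to a filtration $(\mathcal F_t)$. The $e_k$ form an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and $\sum_k\mu_k^2\lambda_k^2<\infty$.

Barbu, Da Prato and R\"ockner proved existence and uniqueness in \cite{SOC}. In \cite{BDR} they showed that a solution which starts near $0$ vanishes in finite time with positive probability. They apply It\^o's formula to $(|X_\lambda|_{-1}^2+\varepsilon^2)^{(1-\alpha)/2}$, where $X_\lambda$ solves a regularized equation, and pass to the limit in $\lambda$ and in $\varepsilon$. The same scheme is used on $\R^d$ in \cite{BRR}. The closest earlier work, and the simplest proof we know of, is that of R\"ockner and Wang \cite[Theorem 2.1]{RW}. They obtain the differential of the energy $Y=|X|_{-1}^2$ by summing over Fourier modes, and then apply It\^o's formula to $Y^{(1-\alpha)/2}$ before the extinction time. This produces a stochastic integral containing a negative power of $Y$, which has to be localized away from $Y=0$. For almost sure extinction under other hypotheses see \cite{G}, \cite{HLL}, \cite{RW}.

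Our proof does without the fractional power of the energy, on which the arguments of \cite{BDR}, \cite{BRR}, \cite{RW} rest. We take the solution $y$ of the deterministic comparison equation which reaches $0$ exactly at time $t$. A path that survives beyond $t$ must cross $y$, and until it does, the ratio $Y/y$ has nonpositive drift. So the survival probability is at most $Y(0)/y(0)$. As the ratio is linear in $Y$, the energy identity is needed only in the mean, and the only case of It\^o's formula we use is the product rule for a single Fourier coefficient. Nothing is regularized, no stochastic integral is passed to a limit, and the resulting bound is stronger than that of \cite{BDR}.

Summation over modes is taken from \cite[Section 3]{SOC} and \cite[Section 3]{RW}, and the reason why $0$ is absorbing is that of \cite[Remark 2.1]{RW}. Bounding a crossing probability by a stopped Lyapunov function goes back to Ville \cite{V} and Kushner \cite{K}. Our contribution is to apply this device to \eqref{e1.1} with a barrier that closes at time $t$.

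We write $|\cdot|_p$ for the norm of $L^p(\cO)$, and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\cO)$ and the duality it induces. With $u_j=\langle u,e_j\rangle$, the norm of $H^{-1}(\cO)$ is given by $|u|_{-1}^2=\sum_ju_j^2/\lambda_j$. It is dual to the norm $|\nabla\phi|_2$ of $H^1_0(\cO)$.

\section{The main result}
\begin{definition}
\label{d2.1}
A solution of \eqref{e1.1} is a continuous adapted $H^{-1}(\cO)$-valued process $X$ such that $\E\int_0^T|X|_2^2\,ds<\infty$ for every $T$ and, $\P$-a.s., for all $j\in\N$ and $t\ge0$,
\begin{equation}
\label{e2.1}
X_j(t)=x_j-\lambda_j\int_0^t\Psi(X)_j\,ds+N_j(t),\quad
N_j(t)=\sum_{k}\mu_k\int_0^t\langle Xe_k,e_j\rangle\,d\beta_k .
\end{equation}
\end{definition}
This class contains the solutions considered in \cite{BDR}. A solution exists for every $x\in L^4(\cO)$ by \cite[Theorem 2.2]{SOC}. We use nothing about its construction.

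Two constants enter the theorem. Let $\gamma$ be the largest constant, and $C^*$ any constant, such that for all $u\in L^2(\cO)$
\begin{equation}
\label{e2.2}
\gamma|u|_{-1}\le|u|_{1+\alpha},\qquad
\sum_k\mu_k^2|ue_k|_{-1}^2\le2C^*|u|_{-1}^2 .
\end{equation}
If $d\le2$, or if $d=3$ and $\alpha\ge\frac15$, then $H_0^1\subset L^{(1+\alpha)/\alpha}$, so $\gamma>0$ by duality. As for $C^*$, an integration by parts (as in \cite[Proposition 3.1]{RW}) and the embeddings $H^2\subset L^\infty$, $H^1_0\subset L^4$ give, for $\phi\in H_0^1(\cO)$,
\begin{equation}
\label{e2.3}
|\nabla(e_k\phi)|_2^2=\int_{\cO} e_k^2\big(|\nabla\phi|^2+\lambda_k\phi^2\big)\,d\xi\le2c_{\cO}\lambda_k^2\,|\nabla\phi|_2^2 ,
\end{equation}
where $c_{\cO}$ depends only on $\cO$. By duality one may take $C^*=c_{\cO}\sum_k\mu_k^2\lambda_k^2$. We put
$$
T_x=\frac{|x|_{-1}^{1-\alpha}}{(1-\alpha)\rho\gamma^{1+\alpha}},\qquad
B(t)=T_x\left(\int_0^te^{-(1-\alpha)C^*s}\,ds\right)^{-1}.
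$$

\begin{theorem}
\label{t2.1}
Let $0<\alpha<1$, with $\alpha\ge\frac15$ if $d=3$. Let $X$ be a solution of \eqref{e1.1} and $\tau=\inf\{t\ge0:|X(t)|_{-1}=0\}$. Then $\P$-a.s. $X(t)=0$ for all $t\ge\tau$, and
\begin{equation}
\label{e2.4}
\P(\tau>t)\le B(t)^{2/(1-\alpha)},\qquad t>0.
\end{equation}
Consequently $\P(\tau\le t)\ge1-B(t)$. Moreover, $\P(\tau<\infty)>0$ whenever $C^*|x|_{-1}^{1-\alpha}<\rho\gamma^{1+\alpha}$, and $\tau\le T_x$ a.s. when $C^*=0$.
\end{theorem}

\begin{remark}
\label{r1}
This contains the theorem of \cite{BDR}, whose proof uses $\gamma$ and $C^*$ precisely through \eqref{e2.2}. The description of the two constants there needs correcting. The number $\gamma$ is introduced as the norm of the embedding $L^{1+\alpha}\subset H^{-1}$, but is used as its reciprocal. The number $C^*$ is printed as $\sum\mu_k^2|e_k|^2_{H_0^1}=\sum\mu_k^2\lambda_k^2$, although $|e_k|_{H_0^1}^2=\lambda_k$, and the domain constant present in \cite[(1.4)]{SOC} is left out. On $\cO=(0,\pi)$ both printed sums satisfy \eqref{e2.2}, since the integral in \eqref{e2.3} is then at most $\frac2\pi(1+\lambda_k)|\nabla\phi|_2^2\le2\lambda_k|\nabla\phi|_2^2$. For general domains the statement is false unless both corrections are made, as we show in the Appendix.
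\end{remark}

\begin{remark}
The dimension enters the proof only through \eqref{e2.2}. Hence the theorem also holds for $d\ge4$ and $\frac{d-2}{d+2}\le\alpha<1$, provided the noise admits a finite $C^*$.
\end{remark}

\section{Proof of Theorem \ref{t2.1}}
Set $Y=|X|_{-1}^2$ and $\kappa=\rho\gamma^{1+\alpha}$. Since $r\Psi(r)\ge\rho|r|^{1+\alpha}$, \eqref{e2.2} gives, $\P\otimes ds$-a.e.,
\begin{equation}
\label{e3.1}
b:=\sum_k\mu_k^2|Xe_k|_{-1}^2-2\langle X,\Psi(X)\rangle\le2C^*Y-2\kappa Y^{(1+\alpha)/2}.
\end{equation}

\smallskip
{\it Step 1: the mean energy identity.} We claim that for every deterministic positive $f\in C^1([0,T])$ and every stopping time $\theta\le T$,
\begin{equation}
\label{e3.2}
\E[f(\theta)Y(\theta)]=f(0)Y(0)+\E\int_0^\theta(f'Y+fb)\,ds<\infty.
\end{equation}
The quadratic variation of $N_j$ has density $q_j=\sum_k\mu_k^2\langle Xe_k,e_j\rangle^2$. We have
\begin{equation}
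\label{e3.3}
Y\le\frac{|X|_2^2}{\lambda_1},\qquad\sum_j\frac{q_j}{\lambda_j}\le2C^*Y,\qquad\sum_j|X_j\Psi(X)_j|\le|X|_2|\Psi(X)|_2,
\end{equation}
and these bounds are integrable on $\Omega\times(0,T)$, because $\Psi$ grows at most linearly. In particular $N_j$ is a square integrable martingale and $\E\sup_{s\le T}X_j(s)^2<\infty$, so $\int fX_j\,dN_j$ is a martingale. By \eqref{e2.1} and the product rule,
$$
\E[f(\theta)X_j(\theta)^2]=f(0)x_j^2+\E\int_0^\theta\Big(f'X_j^2+f\big(q_j-2\lambda_jX_j\Psi(X)_j\big)\Big)ds .
$$
Divide by $\lambda_j$ and sum over $j$, as \eqref{e3.3} allows. Parseval's identity gives \eqref{e3.2}.

\smallskip
{\it Step 2: zero is absorbing.} For $f(s)=e^{-2C^*s}$ the integrand in \eqref{e3.2} is nonpositive. Comparing $\theta=t$ with $\theta=t\wedge\tau$, we get
$$
\E[f(t)Y(t)]\le\E[f(t\wedge\tau)Y(t\wedge\tau)]=\E[f(t)Y(t)1_{\{\tau>t\}}].
$$
Thus $Y(t)=0$ a.s. on $\{\tau\le t\}$. Taking $t$ rational and using continuity proves the first assertion.

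\smallskip
{\it Step 3: the barrier.} Fix $t>0$ and define, for $0\le s\le t$,
$$
g(s)=(1-\alpha)\kappa\int_0^{t-s}e^{-(1-\alpha)C^*r}\,dr,\qquad y(s)=g(s)^{2/(1-\alpha)}.
$$
Then $y(t)=0$ and $g'=(1-\alpha)(C^*g-\kappa)$, so $y'/y=2C^*-2\kappa/g$ on $[0,t)$. With $f=1/y$ and $Z=Y/y$, \eqref{e3.1} yields
$$
f'Y+fb\le\frac{2\kappa}{g}\big(Z-Z^{(1+\alpha)/2}\big)\le0\qquad\text{wherever }Z\le1.
$$
Let $\sigma=\inf\{s\in[0,t]:Y(s)\ge y(s)\}$. For $r<t$, \eqref{e3.2} with $T=r$ and $\theta=\sigma\wedge r$ gives
$$
\P(\sigma\le r)\le\E Z(\sigma\wedge r)\le Z(0)=B(t)^{2/(1-\alpha)}.
$$
If $\tau>t$, then $Y(t)>0=y(t)$, so $\sigma<t$ by continuity. Letting $r\uparrow t$ proves \eqref{e2.4}.

\smallskip
The remaining assertions follow from \eqref{e2.4}. First, $\P(\tau>t)\le\P(\tau>t)^{(1-\alpha)/2}\le B(t)$. Next, $B(t)\to C^*|x|_{-1}^{1-\alpha}/\kappa$ as $t\to\infty$, so $\P(\tau<\infty)>0$ if this limit is below $1$. Finally, if $C^*=0$, all $\mu_k$ vanish, and almost every path of $X$ is itself a nonrandom solution. For such a solution the left side of \eqref{e2.4} is $0$ or $1$, while $B(t)=T_x/t<1$ for $t>T_x$. Hence $\tau\le T_x$. \hfill$\Box$

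\appendix
\section{The constants}
This appendix plays no part in the proof above. It shows that the two corrections in Remark \ref{r1} are necessary.

Let $X$ be a solution on $(0,\pi)$. Then $X(t)(\xi/L)$ is a solution on $(0,L\pi)$ with coefficients $L^2\rho$, $L^2\tilde\Psi$, $L^{1/2}\mu_k$. This dilation multiplies $\lambda_k$ by $L^{-2}$, $|x|_{-1}$ by $L^{3/2}$, and $\gamma^{1+\alpha}$ by $L^{-(1+3\alpha)/2}$. It leaves $\tau$ and $T_x$ unchanged.

If the theorem held with $1/\gamma$ in place of $\gamma$, then without noise we would have $\tau\le\gamma^{2(1+\alpha)}T_x$. Letting $L\to\infty$ would give $\tau=0$, which is absurd for $x\ne0$.

Now keep our $\gamma$, and suppose that $\P(\tau>t)\le B(t)$ held on all intervals with $C^*=\sum\mu_k^2\lambda_k$, or with $C^*=\sum\mu_k^2\lambda_k^2$. Both sums tend to $0$ as $L\to\infty$. So on $(0,\pi)$ we would have, for every noise,
\begin{equation}
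\label{eA.1}
\P(\tau>3)\le T_x/3.
\end{equation}
Here $e_k=\sqrt{2/\pi}\,\sin k\xi$ and $\lambda_k=k^2$. Fix $\mu>0$, and for $n\ge2$ take
$$
\rho=1,\quad\tilde\Psi(r)=r,\quad\alpha=1/n,\quad x=ne_n,\quad\mu_k=\mu1_{\{k=n\}}.
$$
Since $|x|_{-1}=1$ and $|v|_{-1}\le|v|_1\le\pi^{\alpha/(1+\alpha)}|v|_{1+\alpha}$, we have $\limsup_nT_x\le1$. To refute \eqref{eA.1} it is therefore enough to find $\mu$ such that $\P(\tau\le3)\le\frac12$ for all large $n$.

Put $\eta=|X|^\alpha\operatorname{sign}X$ and $u(s)=ne^{-n^2s}e_n$. For $h=0$ and for $h=u$, the process $V=X-h$ satisfies
$$
dV_j=-\lambda_j(V_j+\eta_j)\,ds+\mu\langle Xe_n,e_j\rangle\,d\beta_n.
$$
Sum the identities for $\E V_j(t)^2$ as in Step 1, now with weights $w_j=(1+\varepsilon\lambda_j)^{-1}$. The resolvent $(1-\varepsilon\Delta)^{-1}$ is a contraction of $L^{1+\alpha}$, so by H\"older's inequality
$$
\sum_jw_j\lambda_jX_j\eta_j=\varepsilon^{-1}\langle X-(1-\varepsilon\Delta)^{-1}X,\eta\rangle\ge0.
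$$
Dropping this term and letting $\varepsilon\downarrow0$, we obtain
$$
\E|V(t)|_2^2+2\E\int_0^t|\nabla V|_2^2\,ds\le|V(0)|_2^2+\E\int_0^t\big(2n^2|h|_2|\eta|_2+\mu^2|X|_2^2\big)ds .
$$
For $h=0$, Gronwall's lemma gives $\E|X(s)|_2^2\le n^2e^{3\mu^2}$ on $[0,3]$. Hence, for large $n$,
$$
\E|\eta(s)|_2^2\le\pi^{1-\alpha}(n^2e^{3\mu^2})^{1/n}\le4,\qquad 0\le s\le3.
$$
From now on let $h=u$. Then $V(0)=0$, $\int_0^3n^2|u|_2\,ds\le n$ and $\int_0^3|u|_2^2\,ds\le\frac12$. Using $|X|_2^2\le2|u|_2^2+2|V|_2^2$ and Gronwall's lemma again, we get $\E\int_0^3|\nabla V|_2^2\,ds=O(n)$.

By variation of constants, the first Fourier coefficient is $X_1(3)=G+R$, where
\begin{align*}
G&=\mu\int_0^3e^{s-3}\langle ue_n,e_1\rangle\,d\beta_n,\\
R&=\mu\int_0^3e^{s-3}\langle Ve_1,e_n\rangle\,d\beta_n-\int_0^3e^{s-3}\eta_1\,ds .
\end{align*}
Since $|\langle Ve_1,e_n\rangle|\le|\nabla(Ve_1)|_2/n\le2|\nabla V|_2/n$, the stochastic integral in $R$ has variance $O(1/n)$. So $\E|R|\le3$ for large $n$. The variable $G$ is centred Gaussian, and its variance tends to $\frac12e^{-6}\mu^2\big(\pi^{-1}\int_0^\pi e_1\,d\xi\big)^2$. Choose $\mu$ so large that $\P(|G|\le12)\le\frac14$ for large $n$. By Step 2,
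$$
\P(\tau\le3)\le\P(X_1(3)=0)\le\P(|G|\le12)+\P(|R|>12)\le\tfrac12
$$
for large $n$, as required.

\begin{thebibliography}{9}

\bibitem{SOC} V. Barbu, G. Da Prato, M. R\"ockner, {\it Stochastic porous media equations and self-organized criticality}, Comm. Math. Phys. 285 (2009), 901--923; arXiv:0801.2478.

\bibitem{BDR} V. Barbu, G. Da Prato, M. R\"ockner, {\it Finite time extinction for solutions to fast diffusion stochastic porous media equations}, C. R. Acad. Sci. Paris, Ser. I 347 (2009), 81--84; arXiv:0811.2064.

\bibitem{BRR} V. Barbu, M. R\"ockner, F. Russo, {\it The stochastic porous media equation in $\R^d$}, arXiv:1312.6234.

\bibitem{G} B. Gess, {\it Finite time extinction for stochastic sign fast diffusion and self-organized criticality}, Comm. Math. Phys. 335 (2015), 309--344; arXiv:1310.6971.

\bibitem{HLL} W. Hong, S. Li, W. Liu, {\it Stochastic PDEs with generalized coercivity: global well-posedness and finite time extinction}, arXiv:2407.06840.

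\bibitem{K} H. J. Kushner, {\it Stochastic Stability and Control}, Academic Press, New York, 1967.

\bibitem{RW} M. R\"ockner, F.-Y. Wang, {\it General extinction results for stochastic partial differential equations and applications}, J. London Math. Soc. (2) 87 (2013), 545--560; arXiv:1110.0896.

\bibitem{V} J. Ville, {\it \'Etude critique de la notion de collectif}, Gauthier-Villars, Paris, 1939.

\end{thebibliography}

\end{document}
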